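\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\arc}{\mathscr L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\be}{\boldsymbol e}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\title[Formal neighborhoods along an arbitrary Nash set]{Formal neighborhoods along an arbitrary Nash set: the obstruction to the comparison theorem}
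\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B20, 14E18, 14J17, 14M27}
\keywords{Arc schemes, formal neighborhoods, Nash sets, spherical varieties}

\begin{document}

\begin{abstract}
To a divisorial valuation on a variety of characteristic zero we attach an integer which counts the moduli of the formal neighborhoods of arcs along its Nash set. The comparison theorem of Bourqui, Mor\'an Ca\~n\'on and Sebag holds, up to a finite field extension, exactly when this integer vanishes. It vanishes for every divisorial valuation on a spherical variety. On a log terminal surface, it vanishes for every valuation if and only if the singularities are toric. In particular, formal neighborhoods need not be generically constant on a Nash set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This article determines, for any variety over a field $k$ of characteristic zero and any divisorial valuation, when the formal neighborhood of the generic point of the Nash set can be compared with those of its rational points.

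\subsection{}
Let $v$ be a divisorial valuation on a variety $V$, and let $\cN_v$ be its Nash set in the arc scheme $\arc(V)$. Denote by $\eta_v$ the generic point of $\cN_v$, by $\kappa_v$ its residue field and by $R_v$ its completed local ring. Reguera proved that $R_v$ is noetherian \cite{Reg}. The completed local ring $R_\alpha$ of a rational arc $\alpha$ is not noetherian. However, if $\alpha$ is not contained in the singular locus, then $R_\alpha$ is a power series ring in countably many variables $T=(T_i)_{i\in\N}$ over a noetherian ring, by Grinberg--Kazhdan and Drinfeld \cite{GK,Dri}.

Let $K$ be an extension of $\kappa_v$. We say that \emph{comparison holds at $\alpha$ over $K$} if, for some coefficient field of $R_v$, there is an isomorphism of topological $K$-algebras
\begin{equation}\label{eq:comp}
(R_v\hot_{\kappa_v}K)[[T]]\cong R_\alpha\hot_kK .
\end{equation}

\subsection{}
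Bourqui, Mor\'an Ca\~n\'on and Sebag proved that comparison holds over $\kappa_v$ at a general rational arc of $\cN_v$ when $V$ is a normal toric variety and $v$ is toric \cite[Theorem 1.6]{BMS}. This answered a question of \cite{BS20}. The case of a curve branch is treated in \cite{BMC}. In \cite[\S1.12]{BMS} it is asked for which other varieties $R_\alpha$ is generically constant on Nash sets, and whether constancy implies comparison. Constancy is predicted there for spherical varieties.

The closest general result is due to Chiu \cite{Chi}. He extended Drinfeld's theorem to non-rational arcs and deduced that the embedding codimension is generically constant on $\cN_v$. He records as open the question whether $R_\alpha$ itself is generically constant.

\subsection{}
Our answer uses the following invariant. Let $\fd(v)\subset\Der_k(\kappa_v)$ be the subspace of derivations induced by a $k$-derivation of $R_v$ which preserves the maximal ideal, and set
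\[
\rho(v):=\dim_{\kappa_v}\Der_k(\kappa_v)/\fd(v).
\]

\begin{thm}\label{thm:main}
Let $v$ be a divisorial valuation on a $k$-variety $V$. Then $\rho(v)$ is finite, and there is a dense open subset $U$ of $\cN_v$ with the following properties.
\begin{itemize}
\item[(i)] If $\rho(v)=0$, comparison holds at every $\alpha\in U(k)$ over a finite extension of $\kappa_v$.
\item[(ii)] If $\rho(v)>0$, comparison holds at no rational arc and over no extension of $\kappa_v$.
\item[(iii)] If $k$ is algebraically closed and $\alpha\in U(k)$, the arcs $\beta\in U(k)$ with $R_\beta\cong R_\alpha$ are the rational points of a locally closed subset of codimension $\rho(v)$ in $U$.
\end{itemize}
\end{thm}

Over an algebraically closed field, generic constancy and comparison over a finite extension are therefore equivalent. The next two theorems show that both alternatives occur. In the first, $v$ need not be invariant and $V$ need not be normal.

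\begin{thm}\label{thm:zero}
Let $v$ be a divisorial valuation on $V$.
\begin{itemize}
\item[(i)] If $V$ is toric under a split torus, then $\rho(v)=0$, and comparison holds over $\kappa_v$ itself at a general rational arc of $\cN_v$.
\item[(ii)] If $k$ is algebraically closed and $V$ is spherical, then $\rho(v)=0$.
\item[(iii)] If $k$ is algebraically closed and a torus acts on $V$ with complexity one, then $\rho(v)\le1$. Moreover $\rho(v)=0$ unless $v$ is trivial on the field of invariant rational functions.
\end{itemize}
\end{thm}

Assertion (i) contains \cite[Theorem 1.6]{BMS}. Assertion (iii) gives $\rho(v)=0$ for all valuations on curves.

\begin{thm}\label{thm:surf}
Assume that $k$ is algebraically closed.
\begin{itemize}
\item[(i)] Let $V$ be a normal surface with log terminal singularities. Then $\rho(v)=0$ for every divisorial valuation $v$ if and only if all the singularities of $V$ are toric, that is, cyclic quotients.
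\item[(ii)] The valuation $v$ of the central curve of the minimal resolution of the $D_4$ singularity has $\rho(v)=1$.
\end{itemize}
\end{thm}

\subsection{}\label{ss:question}
Thus the question recorded by Chiu has a negative answer in dimension two, even for an essential valuation.

We also obtain a negative answer to \cite[Question 1.11]{BMS}, which asks whether the following conditions on an essential valuation are equivalent:
\begin{itemize}
\item[(1)] $R_v$ is irreducible of dimension one;
\item[(2)] $v$ is Nash and strongly essential;
\item[(3)] the minimal formal model of a general rational arc of $\cN_v$ is irreducible of dimension zero.
\end{itemize}
The valuation of theorem \ref{thm:surf}(ii) satisfies (1) and (2), but not (3); see \S\ref{ss:answer}.

\subsection{}
The proofs go as follows.
\begin{enumerate}
\item Section \ref{sec:model} reduces the problem to a scheme of finite type. This is Drinfeld's construction, applied to non-rational arcs as in \cite{Chi}. We include a variant which needs no extension of residue fields.
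\item Sections \ref{sec:machinery} and \ref{sec:comparison} integrate the derivations that define $\rho(v)$. For theorem \ref{thm:main}(iii) we use the isosingular loci of Ephraim \cite{Eph} and Chiu--Hauser \cite{CH}.
\item Section \ref{sec:surfaces} shows that, on a quotient surface, every derivation of $R_v$ preserves a configuration of subvarieties which has a modulus, as in Whitney's example of four lines. The ingredients are the wedge theorem of de Fernex and Docampo \cite{dFD16} and families attached to decompositions of a lattice vector, like those of \cite{BS19}.
\item Section \ref{sec:D4} is an explicit computation for $D_4$.
\end{enumerate}
We do not know whether theorem \ref{thm:surf}(i) holds for all normal surfaces.

\section{Conventions and notation}

\subsection{}
Varieties are integral and of positive dimension. Our questions are local, so we take $V$ affine whenever this is convenient.

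A divisorial valuation is a valuation $m\ord_E$, where $m\ge1$ and $E$ is a prime divisor on a resolution $Y\to V$. The Nash set $\cN_v$ is the closure of the set of arcs inducing $v$. Its generic point is the image of the generic arc of $Y$ having contact order $m$ with $E$ \cite{Ish}. This point is stable \cite{Reg,dFD20}, so some cylinder contains $\eta_v$ and is contained in $\cN_v$. Here a cylinder is the inverse image of a constructible subset of a jet scheme.

\subsection{}
A \emph{test ring} is a local $k$-algebra with nilpotent maximal ideal. Completed local rings carry the inverse limit topology, and $A[[T]]$ is the completion of $A[T]$ at $(\fm_A,T)$. Coefficient fields contain $k$, and derivations are $k$-linear. For $\alpha\in\arc(V)(K)$, we write $R_\alpha$ for the completed local ring of $\arc(V)\otimes_kK$ at $\alpha$.

\subsection{}\label{ss:facts}
We use the following results.
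\begin{itemize}
\item[(a)] A derivation of a noetherian $\mathbb Q$-algebra which preserves an ideal preserves its minimal primes, hence its radical \cite{Sei}.
\item[(b)] (Zariski; \cite[Theorem 30.1]{Mat}.) Let $A$ be a complete noetherian local $k$-algebra. If $D\tau$ is a unit for some derivation $D$ and some $\tau\in\fm_A$, then $A=A_0[[\tau]]$ for a subring $A_0$.
\item[(c)] (Gabber; see \cite{BS17}.) Let $A,B$ be complete noetherian local $k$-algebras with residue field $k$. If $A[[T]]\cong B[[T]]$, then one of $A,B$ is isomorphic to a power series ring in finitely many variables over the other.
\end{itemize}

\section{Recollection on finite formal models}\label{sec:model}

\subsection{}
Let $V\subset\A^{d+c}$ have dimension $d$ and ideal $I$. By generic smoothness we can choose coordinates $(x,y)\in\A^d\times\A^c$, elements $f=(f_1,\dots,f_c)$ of $I$ and a polynomial $g$ such that $gI\subset(f)$ and $g\delta\notin I$. Here $\delta$ is the determinant of $J=\partial f/\partial y$. Let $J^*$ be the adjugate of $J$, and put $V'=\{f=0\}$ and $e=v(\delta)$.

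Let $A$ be a test ring. An element of $A[[t]]$ with nonzero reduction is not a zero divisor. Hence $\gamma\in V'(A[[t]])$ lies in $V(A[[t]])$ as soon as $g(\gamma)$ has nonzero reduction.

Fix $n\ge1$. Let $Z$ be the $k$-scheme of finite type whose $A$-points are the pairs $(q,\bar\gamma)$ as follows. The polynomial $q\in A[t]$ is monic of degree $e$, and $\bar\gamma=(\bar x,\bar y)\in A[t]^{d+c}$ satisfies $\deg\bar x<n+3e$ and $\deg\bar y<n+2e$. Moreover
\[
\delta(\bar\gamma)=q\bar u\ \text{ with }\bar u\in A[t],\ \bar u(0)\in A^\times,\qquad J^*(\bar\gamma)f(\bar\gamma)\in t^nq^3A[t]^c .
\]

\begin{lemma}\label{lem:drinfeld}
Let $A$ be a test ring. The relations
\[
\delta(\gamma)\in qA[[t]]^\times,\qquad x=\bar x+t^nq^3\xi,\qquad y=\bar y+t^nq^2\upsilon
\]
define a functorial bijection $\gamma=(x,y)\mapsto(q,\bar\gamma,\xi)$ between the following two sets:
\begin{itemize}
\item the $\gamma\in V'(A[[t]])$ such that the reduction of $\delta(\gamma)$ has order $e$;
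\item the triples with $(q,\bar\gamma)\in Z(A)$, $q\equiv t^e \bmod\fm_A$ and $\xi\in A[[t]]^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Weierstrass preparation and division produce $q,\bar\gamma,\xi,\upsilon$ from $\gamma$. As $\delta(\gamma)\equiv\delta(\bar\gamma)$ modulo $t^nq^2$, one of these two series lies in $qA[[t]]^\times$ if and only if the other does. In that case Taylor's formula gives
\[
J^*(\bar\gamma)f(\gamma)=J^*(\bar\gamma)f(\bar\gamma)+t^nq^3\Bigl(\bar u\upsilon+J^*(\bar\gamma)\tfrac{\partial f}{\partial x}(\bar\gamma)\,\xi+t^nq\,\Phi(\xi,\upsilon)\Bigr),
\]
with $\Phi$ polynomial over $A[t]$. So $f(\gamma)=0$ implies $(q,\bar\gamma)\in Z(A)$.

Conversely, given $(q,\bar\gamma,\xi)$, the right-hand side vanishes for exactly one $\upsilon$, by $t$-adic successive approximation. Then $f(\gamma)=0$, because $\delta(\bar\gamma)$ is not a zero divisor.
\end{proof}

\begin{proposition}\label{prop:model}
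For $n$ large, there are a smooth irreducible locally closed subscheme $S\subset Z$ and a dense open subset $U\cong S\times\A^{\N}$ of $\cN_v$, with projection $\mu\colon U\to S$, such that the following holds. Let $z$ be the generic point of $S$, let $F=k(S)$, and choose a coefficient field of $B=\widehat\cO_{Z,z}$. Then
\begin{equation}\label{eq:model}
R_v\cong B\hot_F\kappa_v,\qquad R_\alpha\cong\widehat\cO_{Z_K,\mu(\alpha)}[[T]]
\end{equation}
for every extension $K/k$ and every $\alpha\in U(K)$.
\end{proposition}

\begin{proof}
For $q=t^e$, the preceding proof works over any $k$-algebra. It identifies $\{\ord\delta=e\}\subset\arc(V')$ with $Z_0\times\A^\N$, where $Z_0=\{q=t^e\}\subset Z$.

Intersect a cylinder containing $\eta_v$ and contained in $\cN_v$ with $\{\ord\delta=e,\ \ord g=v(g)\}$. The result is a cylinder of $\arc(V')$. For $n$ large, it is the inverse image of a constructible subset of $Z_0$, which is irreducible. Take for $S$ a smooth dense subset of it which is open in its closure.

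Lemma \ref{lem:drinfeld}, applied to test rings which are $K$-algebras with residue field $K$, gives the second isomorphism. Applied to all test rings with residue field $\kappa_v$, it identifies $R_v$ with the completed local ring of $Z\times\A^\N$ at the generic point of $S\times\A^\N$. This ring is $B\hot_F\kappa_v$.
\end{proof}

\section{Technical machinery for lifting derivations}\label{sec:machinery}

\subsection{}
For any complete noetherian local $k$-algebra $A$, define $\fd(A)$ and $\rho(A)$ as in the introduction.

\begin{lemma}\label{lem:basechange}
Let $F$ be a coefficient field of $A$, let $\kappa$ be an extension of $F$, and put $A'=A\hot_F\kappa$. Assume that $F/k$ is finitely generated or that $\kappa/F$ is finite. Then $\rho(A')=\rho(A)$.
\end{lemma}

\begin{proof}
The restriction $\Der_k(\kappa)\to\Der_k(F,\kappa)=\Der_k(F)\otimes_F\kappa$ is surjective. We show that $\fd(A')$ is the inverse image of $\fd(A)\otimes_F\kappa$.

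Let $\theta$ lift $\partial\in\fd(A')$. For each $F$-linear form $\lambda$ on $\kappa$, the derivation $(1\otimes\lambda)\circ\theta|_A$ of $A$ lifts $\lambda\circ\partial|_F$. Hence $\partial|_F\in\fd(A)\otimes_F\kappa$.

Conversely, suppose that $\partial|_F=\sum c_i\partial_i$ and that $\theta_i$ lifts $\partial_i$. Extend $\sum c_i\theta_i\colon A\to A'$ to $A'$ by requiring that it agree with $\partial$ on a transcendence basis of $\kappa/F$. The result lifts $\partial$.
\end{proof}

\subsection{}\label{ss:fields}
By \eqref{eq:model} we get $\rho(v)=\rho(B)\le\dim S$. Set $r=\dim S-\rho(v)$.

By flatness, $\Der_k(B)=\Der_k(\cO_{Z,z})\otimes B$. So every element of $\fd(B)$ is induced by a derivation of $\cO_{Z,z}$ which preserves the maximal ideal.

For a closed point $s$ of $Z$, let $M_s\subset T_sZ$ be the space of values at $s$ of the vector fields defined near $s$. It is also the space of values of the derivations of $\widehat\cO_{Z,s}$. Ranks of matrices are generically constant. After shrinking $Z$, $S$ and $U$, we may therefore assume the following.
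\begin{itemize}
\item $Z$ is affine, $S$ is closed in $Z$, and $\dim T_sZ$ is constant on $S$.
\item There are vector fields $\theta_1,\dots,\theta_r$ on $Z$, tangent to $S$, whose values form a basis of $M_s\cap T_sS$ at every closed point $s\in S$.
\end{itemize}

\begin{lemma}\label{lem:untwist}
Assume that $\rho(v)=0$, and let $\eta\in U(\kappa_v)$ be the tautological point. Then $R_\eta\cong R_v[[T]]$ as $\kappa_v$-algebras.
\end{lemma}

\begin{proof}
By \eqref{eq:model}, it suffices to show that $B'=\widehat\cO_{Z_F,z}$ is $F$-isomorphic to $B[[\tau_1,\dots,\tau_r]]$.

Let $\sigma\colon F\to B$ be the coefficient field, and let $u_1,\dots,u_r$ be a transcendence basis of $F/k$. The ring $B'$ is the completion of $B\otimes_kF$ at the kernel of its map to $F$. Hence $B'=B[[\tau]]$ with $\tau_i=\sigma(u_i)\otimes1-1\otimes u_i$. Its $F$-algebra structure sends $u_i$ to $\sigma(u_i)-\tau_i$.

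Lift the derivations $\partial/\partial u_i$ to $B$ and multiply by an invertible matrix. This gives derivations $D_i$ of $B$ with $D_i\sigma(u_j)=\delta_{ij}$. The automorphism $\exp(\sum\tau_iD_i)$ of $B[[\tau]]$ is the identity modulo $(\tau)$, and it sends $\sigma(u_j)-\tau_j$ to $\sigma(u_j)$. By the uniqueness in Hensel's lemma, it carries the $F$-algebra structure to $\sigma$.
\end{proof}

\begin{lemma}\label{lem:etale}
Assume that $\rho(v)=0$, and let $s\in S(k)$. For some finite extension $F'/F$, there is an $F'$-isomorphism $\widehat\cO_{Z_{F'},z}\cong\widehat\cO_{Z,s}\hot_kF'$.
\end{lemma}

\begin{proof}
The flow $\exp(a_1\theta_1)\cdots\exp(a_r\theta_r)$ is a morphism $\widehat Z_s\times\widehat\A^r\to Z$. It maps $\{s\}\times\widehat\A^r$ isomorphically onto $\widehat S_s$. We thus obtain
\[
\varphi\colon\widehat Z_s\times\widehat S_s\to Z,\qquad\varphi(y,s)=y,\qquad\varphi(s,s')=s'.
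\]
In affine coordinates, write $\varphi=s'+\sum_i(y_i-s_i)\varphi_i$. The condition that $\varphi$ take values in $Z$ is a polynomial system in the $\varphi_i$.

By Artin approximation \cite{Art}, there are an \'etale neighborhood $W$ of $(s,s)$ in $Z\times S$ and a morphism $\varphi'\colon W\to Z$ with two properties. It is congruent to $\varphi$ modulo the square of the maximal ideal. It equals $\mathrm{pr}_2$ on the inverse image $S'$ of $\{s\}\times S$.

The map $(\varphi',\mathrm{pr}_2)\colon W\to Z\times S$ induces an endomorphism of $\widehat\cO_{Z\times S,(s,s)}$ which is bijective on the cotangent space. This endomorphism is surjective, hence an automorphism. After shrinking $W$, the map is therefore \'etale, and $S'$ is irreducible.

Put $F'=k(S')$. Then $W\times_S\Spec F'$ has a rational point and two \'etale maps to $Z_{F'}$. One sends this point to $s$, and the other sends it to $z$.
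\end{proof}

\section{A comparison theorem for arbitrary varieties}\label{sec:comparison}

\subsection{}
We can now prove the main result.

\begin{proof}[Proof of theorem \ref{thm:main}]
Finiteness was shown in \S\ref{ss:fields}.

(i) Apply lemma \ref{lem:etale} to $s=\mu(\alpha)$, and let $K$ be a compositum of $F'$ and $\kappa_v$ over $F$. Lemma \ref{lem:untwist} and \eqref{eq:model} give
\[
(R_v\hot_{\kappa_v}K)[[T]]\cong\widehat\cO_{Z_K,z}[[T]]\cong(\widehat\cO_{Z,s}\hot_kK)[[T]]\cong R_\alpha\hot_kK.
\]

(ii) Assume \eqref{eq:comp}. Let $\partial\in\Der_k(\kappa_v)$, and extend it to $K$. The derivation $1\otimes\partial$ of $R_\alpha\hot_kK$ preserves the maximal ideal and induces $\partial$. Transport it to the left-hand side and restrict it to $R_v$. Then set $T=0$ and apply a $\kappa_v$-linear retraction $K\to\kappa_v$. These last two operations are $R_v$-linear, so we obtain a derivation of $R_v$ lifting $\partial$. Hence $\rho(v)=0$.

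(iii) Put $s=\mu(\alpha)$. The embedding dimension of $Z$ is constant on $S$. By \eqref{eq:model} and \S\ref{ss:facts}(c), one has $R_\beta\cong R_\alpha$ if and only if $\mu(\beta)$ belongs to
\[
I=\{s'\in Z(k):\widehat\cO_{Z,s'}\cong\widehat\cO_{Z,s}\}.
\]
By \cite[Theorems A and B, and the proof of the latter]{CH}, the set $I$ is locally closed and smooth, with tangent space $M_{s'}$ at each $s'\in I$.

The $\theta_i$ are thus tangent to $I$ and to $S$. By \S\ref{ss:facts}(a) they are tangent to each component of $I\cap S$, which therefore has dimension at least $r$. The tangent spaces of such a component lie in $M_{s'}\cap T_{s'}S$, so its dimension is exactly $r=\dim S-\rho(v)$.
\end{proof}

\subsection{}\label{ss:M}
Let $\gamma\colon\cO(V)\to R_v[[t]]$ be the universal arc, and let $\eta$ be its reduction. Apply the universal property of $\arc(V)$ to $R_v[\varepsilon]/(\varepsilon^2)$. It shows that $\theta\mapsto\theta\gamma$, where $\theta$ acts on coefficients, is a bijection
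\[
\Der_k(R_v)\to\Der_k(\cO(V),R_v[[t]]).
\]
In particular there is a derivation $D$ of $R_v$ with $D\gamma=d\gamma/dt$.

Let $M\subset\Der_k(\cO(V),\kappa_v[[t]])$ be the image of the right-hand side under reduction. It is a $\kappa_v[[t]]$-submodule. It contains $\eta'=d\eta/dt$ and the pull-backs of the vector fields of $V$. Moreover
\[
\partial\in\fd(v)\iff\partial\eta\in M .
\]
We view elements of $M$ as derivations $k(V)\to\kappa_v((t))$. For every nonzero $h\in k(V)$, one has
\begin{equation}\label{eq:log}
(\partial\eta)(h)/\eta(h)\in\kappa_v[[t]]\quad\text{and}\quad(t\eta')(h)/\eta(h)\in\kappa_v[[t]].
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:zero}]
(i) Let $\chi_1,\dots,\chi_d$ be a basis of the character lattice of the torus $\mathcal T$. The vector fields $\chi_i\,\partial/\partial\chi_i$ are regular on $V$. By \eqref{eq:log}, each $\partial\eta$ is a $\kappa_v[[t]]$-linear combination of them. Hence $\rho(v)=0$.

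A general $\alpha\in\cN_v(k)$ satisfies $\ord_\alpha\chi_i=v(\chi_i)$ for all $i$. Then $\eta$ is the translate of $\alpha$ by an element of $\mathcal T(\kappa_v[[t]])$, so that $R_\eta\cong R_\alpha\hot_k\kappa_v$. Lemma \ref{lem:untwist} concludes.

(ii) Let $\mathfrak g$ be the Lie algebra of the acting group. Take an equivariant resolution $Y\to V$ with $Y$ toroidal. The complement $\Delta$ of the open orbit is a simple normal crossing divisor, and $\mathfrak g\otimes\cO_Y\to T_Y(-\log\Delta)$ is surjective \cite[\S2]{BB}.

Lift $\eta$ to $Y$, and apply \eqref{eq:log} to local equations of the components of $\Delta$. This shows that $\partial\eta$ is a section of $\eta^*T_Y(-\log\Delta)$. It thus comes from $\mathfrak g\otimes\kappa_v[[t]]$, and lies in $M$.

(iii) Write $k(V)=k(C)(\chi_1,\dots,\chi_{d-1})$, where $k(C)$ is the field of invariants and the vector fields $\chi_i\,\partial/\partial\chi_i$ generate the action. Let $y\in k(C)\setminus k$, and put $h=(\partial\eta)(y)/(t\eta')(y)$.

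Suppose that $h\in\kappa_v[[t]]$. Then $\partial\eta-h\,t\eta'$ kills $k(C)$. By \eqref{eq:log}, it is a $\kappa_v[[t]]$-linear combination of the $\chi_i\,\partial/\partial\chi_i$. Therefore $\partial\in\fd(v)$.

If $v$ is nontrivial on $k(C)$, choose $y$ with $v(y)>0$. Then $h\in\kappa_v[[t]]$ for every $\partial$.

Otherwise $y$ restricts to a nonconstant function on the divisor of $v$. So $\eta(y)=y_0+y_1t+\cdots$ with $y_1\ne0$. Then $h\in\kappa_v[[t]]$ whenever $\partial y_0=0$, which is a single linear condition on $\partial$.
\end{proof}

\section{Log terminal surfaces}\label{sec:surfaces}

\subsection{}\label{ss:terminal}
From now on $k$ is algebraically closed. Let $E$ be an exceptional curve on the minimal resolution $Y$ of a normal surface $V$. Then $\ord_E$ is a terminal valuation, so $\dim R_{\ord_E}=1$ by \cite{dFD16} and \cite[Corollary 4.3]{MR}. We need the following known consequence.

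\begin{lemma}\label{lem:wedge}
Let $L$ be an extension of $k$. Every morphism $\Spec L[[s,t]]\to V$ whose restriction to $s=0$ lies over $\eta_{\ord_E}$ lifts to $Y$.
\end{lemma}

\begin{proof}
Put $R=R_{\ord_E}$. Choose $h\in\cO(V)$ with $a=\ord_E(h)>0$. The coefficient $\tau$ of $t^{a-1}$ in $\gamma(h)$ lies in $\fm_R$, and $D\tau$ is a unit. By \S\ref{ss:facts}(b), $R_{\rm red}$ is a discrete valuation ring with uniformizer $\tau$.

The corresponding completed local ring $R'$ of $\arc(Y)$ is a discrete valuation ring with the same residue field. The map $R\to R'$ commutes with $D$, so it sends $\tau$ to a uniformizer. Hence $R_{\rm red}=R'$, and every local morphism $R\to L[[s]]$ factors through $R'$.
\end{proof}

\subsection{}\label{ss:setting}
Let $G\subset\mathrm{GL}_2(k)$ be a finite noncyclic group acting freely on $\A^2\setminus\{0\}$. Put $V=\A^2/G$, and let $v$ be the restriction of $2\ord_0$ to $k(V)$.

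Call a line through $0$ \emph{special} if a nonscalar element of $G$ preserves it. The image of $G$ in $\mathrm{PGL}_2(k)$ is not cyclic, since otherwise $G$ would be abelian, hence cyclic. So there are at least six special lines.

Let $\tilde\eta$ be the generic arc of $\A^2$ vanishing to order $2$. Denote by $\tilde\kappa$ its residue field and by $P$ its completed local ring. Blowing up the origin shows that $\tilde\eta$ maps to $\eta_v$. We get a local morphism $R_v\to P$. The extension $\tilde\kappa/\kappa_v$ is finite, since $\eta_v$ has only $|G|$ lifts.

Choose coordinates such that the line $x=0$ is not special. Write the universal arc $\tilde\gamma=(x,y)$ over $P$ as
\[
x=(t^2+x_1t+x_0)\,x_*(t),\qquad y/x_*(t)=(t^2+x_1t+x_0)\,\lambda(t)+y_1t+y_0 ,
\]
with $x_*$ a unit. The coefficients of $x_*$ and of $\lambda=\sum\lambda_jt^j$ generate a coefficient field, and $P=\tilde\kappa[[x_0,x_1,y_0,y_1]]$.

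For a special line $\ell=\{y=qx\}$, let $\Sigma_\ell\subset\Spec P$ be the image of the finite morphism from $\Spec\tilde\kappa[[s,s']]$ given by
\begin{equation}\label{eq:Sigma}
t^2+x_1t+x_0=(t-s)(t-s'),\qquad y_1=-(\lambda(s)-q)(s-s'),\qquad y_0=-sy_1 .
\end{equation}
It is irreducible of dimension two. The equations say that $\tilde\gamma(s)=0$ and $\tilde\gamma'(s)\in\ell$. So $\fp\in\Sigma_\ell$ if and only if these two conditions hold for some $s$ in the maximal ideal of a domain finite over $P/\fp$.

\begin{proposition}\label{prop:preserve}
Every derivation $\theta$ of $R_v$ extends to a derivation $\tilde\theta$ of $P$ which preserves the ideal of $\Sigma_\ell$ for every special line $\ell$. If $\theta$ preserves the maximal ideal, then so does $\tilde\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the extension.} The ring $P[[t]]$ is regular, and its ideal $(x,y)$ has height two. As $\A^2\to V$ is \'etale away from the origin, $\theta\gamma$ extends uniquely to a derivation $k[x,y]\to P[[t]]$. This defines $\tilde\theta$.

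Suppose that $\theta$ lifts $\partial$, and let $\tilde\partial$ be the extension of $\partial$ to $\tilde\kappa$. The reduction of $\tilde\theta\tilde\gamma$ and the derivation $\tilde\partial\tilde\eta$ agree on $\cO(V)$, so they are equal. Thus $\tilde\theta$ preserves $\fm_P$ and induces $\tilde\partial$.

\emph{Step 2: a toric family.} Fix $\ell$. Its stabilizer $H$ is cyclic, of order $h$ say. Choose coordinates $(u,w)$ diagonalizing $H$, with $\ell=\{w=0\}$. Then $\A^2/H$ is toric, for a lattice $N\supset\Z^2$ contained in $\frac1h\Z^2$. Let $\be_0,\dots,\be_l,(0,1)$ be, in order, the primitive vectors of the minimal regular subdivision of the cone spanned by $(1,1)$ and $(0,1)$. As $H$ is not scalar, $l\ge1$.

The minimal resolution $Y$ of $V$ is the minimal resolution of $(\mathrm{Bl}_0\A^2)/G$ \cite{Bri}. The map $(\mathrm{Bl}_0\A^2)/H\to(\mathrm{Bl}_0\A^2)/G$ is \'etale at the point defined by $\ell$. Hence the toric divisors of $\be_0,\dots,\be_l$ map onto exceptional curves of $Y$, and the map of resolutions is \'etale at their generic points.

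Since $\be_l$ and $(0,1)$ form a basis of $N$, we have $\be_l=(1/h,j/h)$ for an integer $j$. Moreover $j\ge2$, because $\be_l$ is interior to the cone. So $(1,2)$ lies in the cone spanned by $\be_0$ and $\be_l$, and we can write
\[
(1,2)=\bn_1+\dots+\bn_m,\qquad\bn_i=(a_i,b_i)\in\{\be_0,\dots,\be_l\}.
\]
Put $\bn_0=(a_0,b_0)=(1,0)$. Let $u_*=\sum u_jt^j$ and $w_*=\sum w_jt^j$ have indeterminate coefficients, and let $C=k(u_j,w_j:j\ge0)[[s_0,\dots,s_m]]$. Consider the expressions
\[
u=u_*\prod_{i=0}^m(t-s_i)^{a_i},\qquad w=w_*\prod_{i=0}^m(t-s_i)^{b_i}.
\]
Every $H$-invariant monomial in them lies in $C[[t]]$. They thus define a morphism $\Spec C[[t]]\to\A^2/H\to V$. Its reduction comes from $(t^2u_*,t^2w_*)$, so it induces a local morphism $\varphi\colon R_v\to C$.

The product of the $G$-translates of $u$ is a function on $V$. Its Weierstrass polynomial over $R_v$ has every $s_i$ as a root. The residue field extension being finite, $\varphi$ is finite.

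\emph{Step 3: $\theta$ preserves $\ker\varphi$.} The derivation $\varphi(\theta\gamma)\colon\cO(V)\to C[[t]]$ extends to a derivation $\zeta$ of $k[u,w]^H$, with values regular away from the divisors $t=s_i$, $i\ge1$. Consider the pair of logarithmic derivatives
\[
\Lambda=(\zeta u/u,\ \zeta w/w)\in\Frac(C[[t]])^2 .
\]
It is regular away from the divisors $t=s_i$, $i\ge0$. We claim that its polar part at $t=s_i$ is $c_i\bn_i/(t-s_i)$ for some $c_i\in\Frac C$.

For $i=0$, this holds because $w^h$ is a unit there and some invariant monomial $uw^j$ is a uniformizer.

Let $i\ge1$. The Taylor coefficients of $u_*$ and $w_*$ at $t=s_i$ reduce to the $u_j$ and $w_j$. They are therefore algebraically independent over $k(s_0,\dots,s_m)$, as one sees on the terms of lowest degree in $s_0,\dots,s_m$ of a relation. So the expansion of our family at $t=s_i$ is the generic arc transverse to the toric divisor of $\bn_i$. Its image in $V$ lies over $\eta_{\ord_E}$, where $E\subset Y$ is the corresponding curve.

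Now expand the family $\varphi(\exp(s\theta)\gamma)\in V(C[[s,t]])$ at $t=s_i$. By lemma \ref{lem:wedge} it lifts to $Y$, hence to the toric resolution. Its first-order term $\zeta$ is therefore regular on the local ring of the divisor of $\bn_i$. Apply this to a monomial of order $0$ and to a monomial of order $1$ along that divisor. The claim follows.

By the claim, $\prod_i(t-s_i)\,\Lambda\in C[[t]]^2$. Weierstrass division then gives
\[
\Lambda=\sum_{i=0}^m\frac{c_i\bn_i}{t-s_i}+(\Lambda_1,\Lambda_2),\qquad\Lambda_1,\Lambda_2\in C[[t]],
\]
with $\Delta c_i\in C$, where $\Delta=\prod_{i<j}(s_i-s_j)$. Define a derivation $\theta_C$ of $C$ by
\[
\theta_Cs_i=-\Delta c_i,\qquad\theta_Cu_*=\Delta\Lambda_1u_*,\qquad\theta_Cw_*=\Delta\Lambda_2w_* .
\]
Then $\theta_C\circ\varphi=\Delta\cdot(\varphi\circ\theta)$ on the coefficients of $\gamma$, hence on $R_v$. As $C$ is a domain, $\theta$ preserves $\ker\varphi$.

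\emph{Step 4: the zero locus of $(\ker\varphi)P$ is $\bigcup_{g\in G}\Sigma_{g\ell}$.} The specialization $s_1=\dots=s_m$ gives
\[
u=(t-s_0)(t-s_1)u_*,\qquad w=(t-s_1)^2w_* .
\]
Hence the zero locus contains each $\Sigma_{g\ell}$.

Conversely, let $\fp$ be a prime containing $(\ker\varphi)P$. Since $\varphi$ is finite, there is a domain $O$, finite over $P/\fp$, with a local $R_v$-morphism $C\to O$. Over $O$, the two families have the same image in $V$. So $(u,w)=g\tilde\gamma$ for some $g\in G$, and $u,w\in O[[t]]$.

Thus, for each $s\in\fm_O$, the sum of the $\bn_i$ with $s_i=s$ in $O$ lies in $\Z^2$. Now $\bn_0\in\Z^2$, while $a_1,\dots,a_m$ are positive with sum $1$. This forces $s_1=\dots=s_m$ in $O$. Hence $\fp\in\Sigma_{g^{-1}\ell}$.

By Step 3, $\tilde\theta$ preserves $(\ker\varphi)P$. By Step 4, $\Sigma_\ell$ is an irreducible component of its zero locus. We conclude by \S\ref{ss:facts}(a).
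\end{proof}

\begin{proposition}\label{prop:quot}
In the setting of \S\ref{ss:setting}, one has $\rho(v)=1$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:zero}(iii) gives $\rho(v)\le1$. Let $\theta$ lift some $\partial\in\fd(v)$. We show that $\tilde\partial\lambda_0=0$. This suffices, since $\lambda_0$ is algebraic over $\kappa_v$ and transcendental over $k$.

The extension $\tilde D$ of $D$ satisfies $\tilde Dx_1=2$. The derivation $\theta_1=\tilde\theta-\frac12(\tilde\theta x_1)\tilde D$ kills $x_1$, preserves $\fm_P$ and induces $\tilde\partial$. By proposition \ref{prop:preserve}, it preserves the ideal of each $\Sigma_\ell$. It therefore acts on $\tilde\kappa[[x_0,y_0,y_1]]$, and preserves the ideal of each reduced curve $\Sigma_\ell\cap\{x_1=0\}$.

Put $\nu=1/(\lambda_0-q)$, where $q$ is the slope of $\ell$. By \eqref{eq:Sigma} with $s'=-s$, this curve is a graph
\[
x_0=-\tfrac14\nu^2y_1^2+O(y_1^3),\qquad y_0=\tfrac12\nu y_1^2+O(y_1^3).
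\]
Give $y_1$ weight $1$ and $x_0,y_0$ weight $2$. Write
\[
\theta_1x_0=c_1y_1+c_2x_0+c_3y_0+c_4y_1^2+\cdots,\qquad\theta_1y_1=c_5y_1+\cdots,
\]
where the dots stand for terms of higher weight. The $c_i\in\tilde\kappa$ do not depend on $\ell$.

Apply $\theta_1$ to the first equation of the curve, restrict to the curve, and take the coefficient of $y_1^2$. Since $\tilde\partial\nu=-\nu^2\,\tilde\partial\lambda_0$, we find
\[
-\tfrac12(\tilde\partial\lambda_0)\,\nu^3+\bigl(\tfrac12c_5-\tfrac14c_2\bigr)\nu^2+\tfrac12c_3\,\nu+c_4=0 .
\]
This holds for at least six distinct values of $\nu$. Hence $\tilde\partial\lambda_0=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:surf}(i)]
Let $V'\to V$ be \'etale, and let $v'$ be an extension of $v$ centered on $V'$. As $\arc(V')=\arc(V)\times_VV'$, we have $R_{v'}=R_v\otimes_{\kappa_v}\kappa_{v'}$ with $\kappa_{v'}/\kappa_v$ finite. So $\rho(v')=\rho(v)$ by lemma \ref{lem:basechange}.

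A log terminal surface is \'etale locally isomorphic to $\A^2/G$, with $G$ acting freely away from the origin \cite[Proposition 4.18]{KM}, \cite{Art}. If $G$ is cyclic, theorem \ref{thm:zero}(i) applies. If not, proposition \ref{prop:quot} applies.
\end{proof}

\section{An explicit computation for an essential valuation}\label{sec:D4}

\subsection{}
We prove theorem \ref{thm:surf}(ii). Let $V$ be the surface $z^2=\ell_1\ell_2\ell_3$, where the $\ell_i$ are pairwise independent linear forms in $x,y$. The valuation $v$ of the central curve is the monomial valuation of weights $(2,2,3)$, and $\eta_v$ is the generic arc with these orders. Again $\rho(v)\le1$ by theorem \ref{thm:zero}(iii).

Write $(x,y)=\sum P_jt^j$, and let $W_i$ be the Weierstrass polynomial of $\ell_i(x,y)$, which has degree $2$. A deformation of $(x,y)$ over a test ring extends to a deformation of $\eta_v$ if and only if $W=W_1W_2W_3$ is the square of a monic cubic. The extension is then unique. Hence
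\[
R_v=\kappa_v[[P_0,P_1]]/(G_4,G_5,G_6),
\]
where $G_j$ is the coefficient of $t^{3-j}$ in the expansion of $\sqrt W$ at $t=\infty$. Here the coefficient field contains the coordinates of the $P_j$, $j\ge2$.

Complete $P_2$ to a basis $(P_2,P')$ of $\kappa_v^2$ such that the elements $\nu_i=\ell_i(P')/\ell_i(P_2)$ have sum zero. Write $\prod(X+\nu_i)=X^3+pX+q$. Then $p^3/q^2$ determines, and is determined by, the $j$-invariant of the four lines $\ell_i=0$ and $\kappa_vP_2$. It is therefore transcendental over $k$. In particular $pq(4p^3+27q^2)\neq0$.

Set $P_1=a_1P_2+cP'$ and $P_0=aP_2+bP'$. Give $t,a_1,c$ weight $1$ and $a,b$ weight $2$. Then
\[
W_i=t^2+a_1t+a+\nu_i(ct+b)+(\text{terms of weight}\ge3).
\]

\subsection{}
Let $\theta$ lift some $\partial\in\fd(v)$. As $Da_1$ is a unit, we may subtract a multiple of $D$ and assume that $\theta a_1=0$. So $\theta$ acts on $R_v/(a_1)$ and on its graded ring for the maximal ideal.

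Put $\tau=t^2+a$ and $L=ct+b$. Modulo $a_1$, the part of lowest weight of $W$ is $\tau^3+p\tau L^2+qL^3$. Its square root is
\[
\tau^{3/2}+\tfrac p2L^2\tau^{-1/2}+\tfrac q2L^3\tau^{-3/2}+(\text{terms of degree}\ge4\text{ in }a,b,c).
\]
A monomial of degree $2$ in $a,b,c$ has weight at most $4$, and one of degree $3$ has weight at most $6$. So, up to nonzero constants, the initial forms of $G_4,G_5,G_6$ are
\[
Q=3a^2+4pb^2,\qquad cQ'+C'(a,b),\qquad C=a^3+4pab^2-8qb^3 ,
\]
where $Q'=pab-3qb^2$ and $C'$ is some cubic form. These generate the initial ideal in degrees at most $3$. Note that $C\equiv\frac83bQ'$ modulo $Q$.

Adjoin to $\kappa_v$ an element $r$ with $r^2=-4p/3$, and put $a_\pm=a\pm rb$, so that $Q=3a_+a_-$. The derivation induced by $\theta$ preserves $(Q)$. Hence $\theta a_\pm=\varepsilon_\pm a_\pm$ for some scalars $\varepsilon_\pm$. Modulo $Q$, we have
\[
Q'=Q_+a_+^2+Q_-a_-^2,\qquad C=C_+a_+^3+C_-a_-^3,
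\]
with
\[
\frac{Q_+}{Q_-}=-\frac{C_+}{C_-}=J:=\frac{3q-pr}{3q+pr}.
\]

The form $\theta C$ does not involve $c$, so it is proportional to $C$ modulo $Q$. This gives
\[
\partial J/J=-3(\varepsilon_+-\varepsilon_-).
\]
The coefficient of $c$ in $\theta(cQ'+C')$ is proportional to $Q'$ modulo $Q$. This gives
\[
\partial J/J=-2(\varepsilon_+-\varepsilon_-).
\]
Hence $\partial J=0$. Since $(pr/3q)^2=-4p^3/27q^2$, every $\partial\in\fd(v)$ kills the transcendental element $p^3/q^2$. Therefore $\rho(v)=1$. \qed

\subsection{}\label{ss:answer}
This valuation is terminal, so it satisfies conditions (1) and (2) of \S\ref{ss:question}, by \cite{dFD16}, \S\ref{ss:terminal} and the proof of lemma \ref{lem:wedge}.

Suppose that some $\alpha\in U(k)$ had a formal model of dimension zero, that is, $R_\alpha\cong A[[T]]$ with $A$ artinian. Put $s=\mu(\alpha)$. By \S\ref{ss:facts}(c), we would have $\widehat\cO_{Z,s}\cong A[[\tau_1,\dots,\tau_j]]$. The values of the $\partial/\partial\tau_i$ would span $T_s(Z_{\rm red})$, which contains $T_sS$. By \S\ref{ss:fields} this would give $\rho(v)=0$, a contradiction. So condition (3) fails.

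\end{document}
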